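\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Short Proof of the Chi--Square Limit for\\
Multiple--Sample Tests under Density Ratio Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Cai, Chen and Zidek: under a
density ratio model, the dual empirical likelihood ratio statistic for a smooth
hypothesis has a chi--square limit. The score is written as a regression
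residual. In the directions being tested, this residual has mean zero within
every population, so its variance equals the information and no covariance
matrix has to be computed. One argument covers both the null hypothesis and
local alternatives. It also expresses the non--central parameter as the minimum
of a sum with one variance for each sample. The theorem that additional samples
cannot reduce local power then follows by deleting terms from the sum.
\end{abstract}

\section{Introduction}

This paper concerns tests that compare several related populations, each
represented by its own random sample. \citet{CCZ} met this problem in monitoring
the strength of lumber, where observations are expensive and it pays to let the
samples inform one another.

Their analysis rests on the density ratio model (DRM) of \citet{Anderson}.
Distributions $F_0,\ldots,F_m$ follow this model if
\begin{equation}\label{eq:drm}
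 dF_k(x)=\exp\{\alpha_k+\beta_k^\T\q(x)\}\,dF_0(x)
        =\exp\{\theta_k^\T\bQ(x)\}\,dF_0(x).
\end{equation}
Here $\q$ is a known function with values in $\mathbb R^d$,
$\bQ^\T=(1,\q^\T)$, $\theta_k^\T=(\alpha_k,\beta_k^\T)$ and $\theta_0=0$.
No parametric form is imposed on $F_0$. Extending a two--sample result of
\citet{KLA}, \citet{CCZ} proved that the dual empirical likelihood ratio (DELR)
statistic for a smooth hypothesis on the $\beta_k$ is asymptotically
chi--square. They also found its limit under local alternatives, and showed that
samples from populations outside the hypothesis never reduce local power.

The null limit has a close precedent in case--control studies, to which the DRM
is linked through logistic regression \citep{QZ}. \citet{PP} showed that the
usual logistic standard errors of the slopes stay valid when the group sizes are
fixed. \citet{SW} extended this to likelihood ratio tests, and \citet{Osius}
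treated general association models. The common difficulty is that, with fixed
group sizes, the variance of the score is not the information matrix.

\citet{CCZ} handle this by computing the variance matrix. They quote root--$n$
consistency from earlier work, expand the full and the reparametrized null
likelihoods, and simplify the difference with partitioned inverses. Their local
limit needs a further likelihood expansion and Le Cam's third lemma. Their power
comparison needs an induction, a chain of Schur complements and an inequality for
generalized inverses.

We obtain all three theorems from a single expansion and the following
observation. The hypothesis leaves the intercepts free, so the directions it tests
are orthogonal to them. For the score in such a direction, orthogonality to the
$k$th intercept says exactly that its mean in the $k$th population is zero.
Fixing the group sizes therefore has no effect on its variance. Beyond elementary
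probability and calculus, the proof uses only the Lindeberg central limit theorem
and the implicit function theorem.

The devices we combine are classical. Treating the group label as random is
standard in the case--control literature; see \citet{BRW} and
\citet[Section 5]{Osius}. Making a score orthogonal to the nuisance scores goes
back to \citet{Neyman}, and our Lemma~\ref{lem:key} is a geometric form of the
Prentice--Pyke result. We follow \citet{HP} in using concavity in place of a
consistency proof, and \citet{Chernoff} in reading a likelihood ratio statistic as
a squared distance. Our contribution is the short route through these ideas,
together with formula \eqref{eq:var} and the case of equality in
Theorem~\ref{thm:pool}, which we have not seen elsewhere.

Section 2 defines the statistic. Section 3 states its limiting distributions and
Section 4 treats the pooling of samples. Complete proofs are in the Appendix.

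\section{Dual EL under the DRM}

Let $\{x_{kj}:j=1,\ldots,n_k\}$, $k=0,\ldots,m$, be independent random samples.
Put $n=\sum_k n_k$ and $\hat\lambda_k=n_k/n$, and collect the parameters as
$\theta=(\alpha,\beta)\in\mathbb R^m\times\mathbb R^{md}$. The dual empirical
likelihood (EL) is
\[
 l_n(\theta)=\sum_{k,j}\Big[\theta_k^\T\bQ(x_{kj})
   -\log\sum_{i=0}^m\hat\lambda_i\exp\{\theta_i^\T\bQ(x_{kj})\}\Big],
\]
in which $\alpha$ and $\beta$ vary freely. For a hypothesis $H_0:g(\beta)=0$ with
$g:\mathbb R^{md}\to\mathbb R^q$ and $q\le md$, the DELR statistic is
\[
 R_n=2\Big\{\sup_\theta l_n(\theta)-\sup_{\theta:\,g(\beta)=0}l_n(\theta)\Big\}.
\]
The proof will show that both suprema are attained with probability tending to
one.

Up to an additive constant, $l_n(\theta)$ equals
$\sum_{k,j}\log\pi_k(\hat\lambda,\theta,x_{kj})$, where
\[
 \pi_k(\lambda,\theta,x)=
 \frac{\lambda_k\exp\{\theta_k^\T\bQ(x)\}}
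      {\sum_{i=0}^m\lambda_i\exp\{\theta_i^\T\bQ(x)\}}.
\]
These weights have a simple meaning. Draw a label $K$ with probabilities
$\lambda_0,\ldots,\lambda_m$, and then draw $X$ from the $K$th distribution of a
DRM with parameter $\theta$. By Bayes' formula,
\begin{equation}\label{eq:bayes}
 \mathrm P(K=k\mid X=x)=\pi_k(\lambda,\theta,x).
\end{equation}

\section{The DELR statistic and its limiting distributions}

From now on, $F_0,\ldots,F_m$ satisfy \eqref{eq:drm} with a parameter
$\theta^*=(\alpha^*,\beta^*)$ such that $g(\beta^*)=0$. We assume the following.
\begin{enumerate}
\item[(C1)] $\hat\lambda_k\to\rho_k\in(0,1)$ for $k=0,\ldots,m$.
\item[(C2)] The matrix $\int\bQ\bQ^\T dF_0$ exists and is positive definite.
\item[(C3)] For $k=1,\ldots,m$, $\int\exp(\beta_k^\T\q)\,dF_0<\infty$ for all
 $\beta_k$ near $\beta_k^*$.
\item[(C4)] The function $g$ is continuously differentiable, and its Jacobian
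 $\nabla$ at $\beta^*$ has rank $q$.
\end{enumerate}
These are the conditions of \citet{CCZ}, except that they ask for three
derivatives of $g$. Our theorems are numbered as in the arXiv version of their
paper.

\begin{theorem}\label{thm:null}
Assume {\rm(C1)--(C4)}. If the samples come from $F_0,\ldots,F_m$, then
$R_n\to\chi^2_q$ in distribution. The same is true if {\rm(C3)} is weakened to
$\int|\q|^2dF_k<\infty$ for all $k$.
\end{theorem}

To study power, fix $c_1,\ldots,c_m\in\mathbb R^d$. Let $G_0=F_0$, and let
$G_1,\ldots,G_m$ follow the DRM with baseline $F_0$ and slopes
\begin{equation}\label{eq:local}
 \beta_{n,k}=\beta_k^*+n_k^{-1/2}c_k .
\end{equation}
The $G_k$ depend on $n$. Denote their parameter by $\theta_n=(\alpha_n,\beta_n)$,
and let $\eta\in\mathbb R^{md}$ have blocks $\eta_k=\rho_k^{-1/2}c_k$.

Let $(K,X)$ be the pair with $\mathrm P(K=k)=\rho_k$ and $X\sim F_k$ given $K=k$.
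We write $\E_k$ and $\Var_k$ for the mean and variance given $K=k$. A direction
$u=(a,b)\in\mathbb R^m\times\mathbb R^{md}$ is indexed like $\theta$, so that
$u_k^\T=(a_k,b_k^\T)$ and $u_0=0$. The information matrix is the symmetric matrix
$U$ given by
\begin{equation}\label{eq:U}
 u^\T Uu=\E\big[\Var\{u_K^\T\bQ(X)\mid X\}\big].
\end{equation}
The Appendix shows that $U$ is positive definite and is the null limit of
$-n^{-1}\partial^2l_n(\theta^*)/\partial\theta\partial\theta^\T$, so it is the
matrix $U$ of \citet{CCZ}. Put
$\Lambda=U_{\beta\beta}-U_{\beta\alpha}U_{\alpha\alpha}^{-1}U_{\alpha\beta}$, and
let the columns of $J$ be any basis of the kernel of $\nabla$.

\begin{theorem}\label{thm:local}
Assume {\rm(C1)--(C4)}. If the samples come from $G_0,\ldots,G_m$, then
$R_n\to\chi^2_q(\delta^2)$ in distribution, with non--central parameter
\begin{equation}\label{eq:matrix}
 \delta^2=\eta^\T\{\Lambda-\Lambda J(J^\T\Lambda J)^{-1}J^\T\Lambda\}\eta .
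\end{equation}
The term containing $J$ is absent when $q=md$. We have $\delta^2=0$ if and only if
$\nabla\eta=0$, that is, $\eta$ lies in the column space of $J$. Furthermore,
\begin{equation}\label{eq:var}
 \delta^2=\min_{b:\,\nabla b=\nabla\eta}\ \min_f\
   \sum_{k=0}^m\rho_k\Var_k\{b_k^\T\q(X)-f(X)\},
\end{equation}
where $b_0=0$ and $f$ ranges over the functions that are square integrable under
every $F_k$.
\end{theorem}

\begin{example}[Testing homogeneity]\label{ex:hom}
Take $g(\beta)=\beta$, so that all the $F_k$ equal $F_0$ and $b=\eta$ in
\eqref{eq:var}. Set $\eta_0=0$ and $\bar\eta=\sum_k\rho_k\eta_k$. A weighted sum of
squared distances is smallest at the weighted mean, here $f=\bar\eta^\T\q$. Hence
\[
 \delta^2=\sum_{k=0}^m\rho_k(\eta_k-\bar\eta)^\T\,\Var_0\{\q(X)\}\,(\eta_k-\bar\eta),
\]
a between--group sum of squares.
\end{example}

\section{Effect of additional samples on the local power}

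Suppose that $g$ involves only $\beta_1,\ldots,\beta_r$, where $1\le r<m$. Let
$R_n^{(1)}$ be the DELR statistic computed from samples $0,\ldots,r$, and
$R_n^{(2)}$ the one computed from all samples. Under \eqref{eq:local} their limits
are $\chi_q^2(\delta_1^2)$ and $\chi_q^2(\delta_2^2)$, say, and the larger
non--central parameter gives the larger local power. Since each sample contributes
one nonnegative term to \eqref{eq:var}, the two are easy to compare.

\begin{theorem}\label{thm:pool}
Assume {\rm(C1)--(C4)}. For all $c_1,\ldots,c_m$ we have
$\delta_2^2\ge\delta_1^2$. Equality holds if and only if the problem
\eqref{eq:var} for samples $0,\ldots,r$ has a minimizer in which $f$ is an affine
function of $\q$.
\end{theorem}

The inequality with $c_{r+1}=\cdots=c_m=0$ is Theorem 3 of \citet{CCZ}.

\begin{example}[A hypothesis for which pooling gains nothing]
Consider $H_0:F_0=\cdots=F_r$. By Example~\ref{ex:hom}, the problem for samples
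$0,\ldots,r$ is solved by an $f$ that is linear in $\q$. Thus
$\delta_2^2=\delta_1^2$, whatever the other populations in the model are.
\end{example}

\section{Concluding remarks}

The chi--square limit comes from two features of the problem: the dual EL is a
conditional likelihood for the sample labels, and the hypothesis leaves one
intercept free for each non--baseline sample. Local alternatives need no separate
treatment because we expand at the parameter that generated the data. The score
is in general a triangular array even under the null hypothesis, since it depends
on $n_k/n$, so letting that parameter move adds no step to the argument.

\section*{Appendix: Proofs}

We work under $G_0,\ldots,G_m$ throughout. The null hypothesis is the case in which
every $c_k$ is zero. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or
the operator norm of a matrix.

We first record the only consequence of (C3) that is needed. Let $|\q|_1$ be the sum
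of the absolute values of the entries of $\q$. Since
$e^{2\varepsilon|\q|_1}\le\sum_{\sigma\in\{-1,1\}^d}e^{2\varepsilon\sigma^\T\q}$,
there is an $\varepsilon>0$ with $\int e^{2\varepsilon|\q|_1}dF_k<\infty$ for
$k\ge1$. Together with (C2), this shows that
\[
 M=1+2\sum_{k=1}^m\exp(\theta_k^{*\T}\bQ+\varepsilon|\q|_1)
 \quad\text{satisfies}\quad \int|\bQ|^2M\,dF_0<\infty .
\]
Dominated convergence gives $\alpha_n\to\alpha^*$. So $dG_k/dF_0\to dF_k/dF_0$
pointwise, and $dG_k/dF_0\le M$ for large $n$. By dominated convergence again, for
any constant $C$,
\begin{equation}\label{eq:dct}
 h_n\to h\text{ pointwise},\quad |h_n|\le C|\bQ|^2
 \quad\Longrightarrow\quad \int h_n\,dG_k\to\int h\,dF_k .
\end{equation}
Under the null hypothesis $G_k=F_k$, and \eqref{eq:dct} requires only
$\int|\q|^2dF_k<\infty$. This accounts for the last sentence of
Theorem~\ref{thm:null}.

\subsection*{A.1. Proof of Theorem \ref{thm:null}}

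For directions $u$ and $v$, define
\[
 \psi_u(K,X)=u_K^\T\bQ(X)-\E\{u_K^\T\bQ(X)\mid X\},\qquad
 \langle u,v\rangle=\E(\psi_u\psi_v)=u^\T Uv .
\]
This is an inner product. Indeed, the probabilities \eqref{eq:bayes} are all
positive, so $\psi_u=0$ almost surely forces $u_k^\T\bQ=u_0^\T\bQ=0$ almost
everywhere $[F_0]$ for every $k$, and then $u=0$ by (C2). From here on, the norm
$\|\cdot\|$, distances and orthogonality refer to this inner product. Let
\[
 \cT=\{(a,b):\nabla b=0\}.
\]
By (C4), $\cT^\perp$ has dimension $q$. The first lemma is the heart of the proof,
and the second is routine.

\begin{lemma}[Centering within each population]\label{lem:key}
If $u\in\cT^\perp$, then $\E_k\psi_u=0$ for $k=0,\ldots,m$. Consequently
$\sum_k\rho_k\Var_k\psi_u=\|u\|^2$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $v$ have $a_k=1$ and all other entries zero. Then $v\in\cT$ and
$v_K^\T\bQ(X)=\mathbf 1(K=k)$. Because $\E(\psi_u\mid X)=0$,
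\[
 0=\langle u,v\rangle=\E\{\psi_u\mathbf 1(K=k)\}=\rho_k\E_k\psi_u .
\]
The case $k=0$ follows from $\sum_k\rho_k\E_k\psi_u=\E\psi_u=0$.
\end{proof}

\begin{lemma}[Local expansion]\label{lem:exp}
Define the random vector $Z_n$ by
$\langle Z_n,u\rangle=n^{-1/2}u^\T\partial l_n(\theta_n)/\partial\theta$ for all $u$.
\begin{enumerate}
\item[(i)] For each $u$, $\langle Z_n,u\rangle\to N(0,\sum_k\rho_k\Var_k\psi_u)$ in
 distribution.
\item[(ii)] The function $l_n$ is concave and, uniformly for $u$ in any ball,
\[
 2\{l_n(\theta_n+n^{-1/2}u)-l_n(\theta_n)\}=2\langle Z_n,u\rangle-\|u\|^2+o_p(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiation gives
$\langle Z_n,u\rangle=n^{-1/2}\sum_{k,j}\psi_{n,u}(k,x_{kj})$, where
\[
 \psi_{n,u}(k,x)=u_k^\T\bQ(x)-\sum_{i=0}^m\pi_i(\hat\lambda,\theta_n,x)\,u_i^\T\bQ(x).
\]
By \eqref{eq:bayes}, this is the residual $\psi_u$ formed with
$(\hat\lambda_k,G_k)$ in place of $(\rho_k,F_k)$. Hence
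$\sum_k\hat\lambda_k\int\psi_{n,u}(k,\cdot)\,dG_k=0$, which says that
$\langle Z_n,u\rangle$ has mean exactly zero. Also $\psi_{n,u}\to\psi_u$ pointwise
and $|\psi_{n,u}|\le2|u||\bQ|$. By \eqref{eq:dct}, the variance of
$\langle Z_n,u\rangle$ tends to $\sum_k\rho_k\Var_k\psi_u$. As $|\bQ|\ge1$, the
function $\psi_{n,u}(k,\cdot)$ is still bounded by a constant multiple of $|\bQ|$
after its mean under $G_k$ is subtracted. Lindeberg's condition therefore follows
from \eqref{eq:dct} with $h_n=|\bQ|^2\mathbf 1(|\bQ|>s\sqrt n)$, $s>0$.

(ii) The Hessian of $-l_n$ is $\sum_{k,j}\Sigma(\hat\lambda,\theta,x_{kj})$, where
$u^\T\Sigma(\lambda,\theta,x)u$ is the variance of the numbers $u_i^\T\bQ(x)$ under
the weights $\pi_i(\lambda,\theta,x)$. Thus $l_n$ is concave, $\Sigma$ is continuous
in $(\lambda,\theta)$, and $|\Sigma|\le|\bQ|^2$. With
$\rho=(\rho_0,\ldots,\rho_m)$ and a ball $B$, put
\begin{align*}
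 \Sigma_n(x)&=\Sigma(\rho,\theta^*,x)\,\mathbf 1\{|\bQ(x)|\le n^{1/8}\},\\
 \Delta_n(x)&=\sup_{u\in B}\big|\Sigma(\hat\lambda,\theta_n+n^{-1/2}u,x)-\Sigma_n(x)\big|.
\end{align*}
The mean of $n^{-1}\sum_{k,j}\Sigma_n(x_{kj})$ tends to $U$ by \eqref{eq:dct} and
\eqref{eq:U}, and each entry has variance at most $n^{-1/2}$. The mean of
$n^{-1}\sum_{k,j}\Delta_n(x_{kj})$ tends to zero by \eqref{eq:dct}. So the Hessian of
$-l_n/n$ at $\theta_n+n^{-1/2}u$ is $U+o_p(1)$ uniformly on every ball, and Taylor's
formula gives the expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Let $w_n=(0,\sqrt n(\beta_n-\beta^*))$, which tends to $w=(0,\eta)$, and put
$W_n=Z_n+w_n$. By Lemma~\ref{lem:exp}(i), $W_n=O_p(1)$. We show that
\begin{equation}\label{eq:dist}
 R_n=\dist^2(W_n,\cT)+o_p(1).
\end{equation}

The point $\theta_n^\circ=(\alpha_n,\beta^*)=\theta_n-n^{-1/2}w_n$ satisfies the null
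constraint. Set
\begin{align*}
 A_n(u)&=2\{l_n(\theta_n^\circ+n^{-1/2}u)-l_n(\theta_n^\circ)\},\\
 D_n&=\{(a,b):g(\beta^*+n^{-1/2}b)=0\}.
\end{align*}
Then $R_n=\sup A_n-\sup_{D_n}A_n$, with $A_n(0)=0$ and $0\in D_n$. Fix $\tau>0$ and
let $B=\{u:\|u\|\le3\tau\}$. Apply Lemma~\ref{lem:exp}(ii) at $u-w_n$ and at $-w_n$,
and subtract, to get
\[
 e_n:=\sup_B|A_n-p_n|=o_p(1),\qquad\text{where } p_n(u)=\|W_n\|^2-\|u-W_n\|^2 .
\]
Suppose that $\|W_n\|\le\tau$ and $e_n<3\tau^2$. On the boundary of $B$ we have
$p_n\le-3\tau^2$, so $A_n<0$ there. By concavity, $A_n<0$ outside $B$ as well. Both
suprema are therefore attained in $B$.

The map $(a,b)\mapsto g(\beta^*+b)$ has a surjective derivative at $0$, with kernel
$\cT$. By the implicit function theorem, its zero set near $0$ is a graph
$\{t+\phi(t)\}$ over a neighbourhood of $0$ in $\cT$, where $\phi(t)\in\cT^\perp$ and
$\phi(t)=o(\|t\|)$. Rescaling by $\sqrt n$ gives constants $\kappa_n\to0$ such that,
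for large $n$, each point of $D_n\cap B$ is within $\kappa_n$ of $\cT\cap B$, and each
point of $\cT$ of norm at most $\tau$ is within $\kappa_n$ of $D_n\cap B$.

The function $p_n$ has Lipschitz constant $8\tau$ on $B$. Its overall maximum is at
$W_n$, and its maximum over $\cT$ is at the projection of $W_n$ on $\cT$. Both points
have norm at most $\tau$, and the two maxima differ by $\dist^2(W_n,\cT)$. Hence
\[
 |R_n-\dist^2(W_n,\cT)|\le2e_n+8\tau\kappa_n .
\]
Since $\limsup_n\mathrm P(\|W_n\|>\tau)\to0$ as $\tau\to\infty$, this proves
\eqref{eq:dist}.

Finally, let $v^{(1)},\ldots,v^{(q)}$ be an orthonormal basis of $\cT^\perp$. By
Lemmas~\ref{lem:key} and \ref{lem:exp}(i),
$\langle Z_n,u\rangle\to N(0,\|u\|^2)$ for every $u\in\cT^\perp$. By the
Cram\'er--Wold device, the vector $(\langle Z_n,v^{(i)}\rangle)_{i\le q}$ tends to
$N(0,I_q)$. Therefore, in distribution,
\begin{equation}\label{eq:limit}
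 R_n=\sum_{i=1}^q\langle Z_n+w_n,v^{(i)}\rangle^2+o_p(1)
 \ \longrightarrow\ \chi^2_q\big(\dist^2(w,\cT)\big).
\end{equation}
Under the null hypothesis $w=0$, and the limit is $\chi^2_q$.
\end{proof}

\subsection*{A.2. Proof of Theorem \ref{thm:local}}

The convergence is \eqref{eq:limit}. It remains to evaluate
\[
 \delta^2=\dist^2(w,\cT)=\min_{b:\,\nabla b=\nabla\eta}\ \min_a\|(a,b)\|^2 .
\]
This vanishes exactly when $w\in\cT$, that is, when $\nabla\eta=0$. Completing the
square in $a$ shows that the inner minimum is $b^\T\Lambda b$. If $q=md$, then
$b=\eta$. Otherwise $b=\eta-J\gamma$, and the best $\gamma$ is
$(J^\T\Lambda J)^{-1}J^\T\Lambda\eta$. This gives \eqref{eq:matrix}.

Since conditional expectation minimizes mean squared error,
\[
 \|(a,b)\|^2=\min_f\sum_{k=0}^m\rho_k\E_k\{a_k+b_k^\T\q(X)-f(X)\}^2 .
\]
Adding one constant to $f$ and to all of $a_0,\ldots,a_m$ leaves the sum unchanged,
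so we may drop the restriction $a_0=0$ when minimizing over $a$. Each second moment
then becomes a variance, which gives \eqref{eq:var}. \qed

\subsection*{A.3. Proof of Theorem \ref{thm:pool}}

Let $s=\rho_0+\cdots+\rho_r$. When Theorem~\ref{thm:local} is applied to samples
$0,\ldots,r$ alone, $\rho_k$ becomes $\rho_k/s$ and $\eta_k$ becomes
$\sqrt s\,\eta_k$. These factors cancel in \eqref{eq:var} on replacing $(b,f)$ by
$\sqrt s\,(b,f)$. Thus
\begin{align*}
 \delta_1^2&=\min_{b,f}\sum_{k=0}^r\rho_k\Var_k\{b_k^\T\q(X)-f(X)\},\\
 \delta_2^2&=\min_{b,f}\sum_{k=0}^m\rho_k\Var_k\{b_k^\T\q(X)-f(X)\}.
\end{align*}
Both problems have the constraint $\nabla b=\nabla\eta$, which involves only
$b_1,\ldots,b_r$. Take a minimizer of the second problem and delete the terms with
$k>r$. What remains is feasible for the first, so $\delta_2^2\ge\delta_1^2$.

If equality holds, what remains is a minimizer of the first problem and the deleted
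terms are zero. Then $f-b_m^\T\q$ is constant almost everywhere under $F_m$, and
hence under every $F_k$. Conversely, suppose that the first problem has a minimizer
with $f=\gamma_0+\gamma^\T\q$. Choosing $b_k=\gamma$ for all $k>r$ makes the
additional terms zero, so $\delta_2^2=\delta_1^2$. \qed

\end{document}
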